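\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\spd}{{}^\diamond\!}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\m}{\!\operatorname{-mod}}
\newcommand{\domdim}{\!\operatorname{-domdim}}
\newcommand{\codomdim}{\!\operatorname{-codomdim}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\baselineskip=14pt

\title[Relative dominant dimension and self-dual tilting modules]{Relative dominant dimension and self-dual tilting modules: an elementary approach}
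\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a quasi-hereditary algebra with a simple preserving duality, let $T$ be its characteristic tilting module and let $Q\in\add T$. Cruz and Erdmann proved that the dominant dimension of $A$ relative to $Q$ is twice that of $T$.

We give a short proof of this theorem, based on one diagram chase with approximations. It needs no Ringel duality, no filtration dimensions and no non-vanishing theorem for extension groups. It applies to any tilting module whose direct summands are self-dual.

As an application, we recover the dominant dimension of the $q$-Schur algebra $S_q(2,d)$ relative to tensor space without using Frobenius twists or decomposition numbers.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-hereditary cover, in the sense of Rouquier \cite{Rou}, relates a finite-dimensional algebra to a quasi-hereditary algebra through a Schur functor. Its quality is measured by the range of degrees in which this functor preserves extensions between modules with standard filtrations. Fang and Koenig \cite{FK} showed that, for a class of covers which includes the Schur algebras $S(n,d)$ with $n\geq d$, this range is governed by dominant dimension. Cruz \cite{Cr} extended the principle to dominant dimension relative to a summand $Q$ of a characteristic tilting module $T$.

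In the presence of a simple preserving duality, invariants of the algebra tend to be twice as large as those of $T$. Mazorchuk and Ovsienko \cite{MO} proved that the global dimension is twice the projective dimension of $T$. Fang and Koenig \cite[Theorem 4.3]{FK} proved the corresponding statement for dominant dimension in their class of algebras. Hu and Xiao \cite{HX} showed that a faithful module in $\add T$ always has the double centraliser property. Cruz and Erdmann \cite{CE} then obtained a doubling formula for every $Q\in\add T$, and applied it to covers of Temperley--Lieb algebras. The aim of this paper is to give an elementary proof of their formula.

\subsection*{Question to be addressed and setup}
Write $Q\domdim_A X$ for the dominant dimension of a module $X$ relative to $Q$ (see Subsection \ref{sec:domdim}). The two inequalities in the doubling formula are proved in \cite{CE} by different means. The lower bound passes through the Ringel dual and uses several results of \cite{Cr}. The upper bound combines relative injective dimensions and filtration dimensions with the non-vanishing theorem \cite[Corollary 6]{MO}, and it treats the value zero separately. We ask whether both bounds can be read off directly from the minimal tilting coresolution of $A$.

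\subsection*{Main results}
The answer is positive, and it gives the following theorem in full.

\begin{thmintroduction}[{\cite[Theorem 1]{CE}}]\label{thm:1}
Let $A$ be a quasi-hereditary algebra over a field, with a simple preserving duality and a characteristic tilting module $T$. For every $Q\in\add T$,
\[
Q\domdim_A A=Q\codomdim_A DA=2\cdot Q\codomdim_A T=2\cdot Q\domdim_A T .
\]
\end{thmintroduction}

Let $T_n$ be the first term of the minimal $\add T$-coresolution of $A$ which lies outside $\add Q$. We show that $Q\domdim_A T=n$ and $Q\domdim_A A=2n$. The one tool is Lemma \ref{lem:chase}. Applied to $\add Q$, it moves the problem $n$ steps along the coresolution of $A$ and $n$ steps along its dual. Applied to $\add T$, it shows that the obstruction found there does not vanish. The only results we quote for this are the existence of minimal approximations and Ringel's basic theorem on $T$. The argument proves a more general statement, in which no quasi-hereditary structure appears (Theorem \ref{thm:main}).

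Two ideas in the proof have earlier sources. The equivalence of (a) and (c) in Lemma \ref{lem:chase} is a weak form of the known adjunction between suspension and loop functors on a stable category (see \cite[Chapter II]{BR}). Comparing a minimal complex of tilting modules with its dual, through an isomorphism between their terms, is the idea of Mazorchuk and Ovsienko \cite{MO}. For the finitistic dimension, Mazorchuk \cite[Theorem 1]{Ma} observed that this idea depends on self-duality of the summands of $T$ rather than on a stratification. We use no result of these papers.

The same approach shortens the computation for Schur algebras in \cite{CE}.

\begin{thmintroduction}[{\cite[Theorem 2 and Section 5]{CE}}]\label{thm:2}
Let $K$ be a field, $u\in K^\times$, $q=u^{-2}$ and $d\geq 1$. Let $S$ be the $q$-Schur algebra $S_{K,q}(2,d)$, with characteristic tilting module $T$ and tensor space $V^{\otimes d}$. Then
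\[
V^{\otimes d}\domdim_S S=2\cdot V^{\otimes d}\domdim_S T=
\begin{cases} d & \text{if $1+q=0$ and $d$ is even,}\\ +\infty & \text{otherwise.}\end{cases}
\]
\end{thmintroduction}

\medskip
Section \ref{sec:prelim} fixes definitions. Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:1}. Section \ref{sec:schur}, which is not needed for Theorem \ref{thm:1}, proves Theorem \ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
Let $A$ be a finite-dimensional algebra over a field $K$, and let $D=\Hom_K(-,K)$. Modules are finitely generated left modules, and homomorphisms are composed from right to left. For a module $M$, the category $\add M$ consists of the direct summands of finite direct sums of copies of $M$. We put
\[
\sHom_M(X,Y)=\Hom_A(X,Y)\big/\{\text{maps which factor through a module in }\add M\}.
\]
A \emph{duality} is a contravariant equivalence $\spd(-)\colon A\m\to A\m$. It is exact, and $\spd A$ is an injective cogenerator. It is \emph{simple preserving} if $\spd L\cong L$ for every simple module $L$.

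\subsection{Approximations}
A map $f\colon X\to M'$ with $M'\in\add M$ is a \emph{left $\add M$-approximation} if every map from $X$ to a module in $\add M$ factors through $f$. It is \emph{minimal} if every $w\in\End_A(M')$ with $wf=f$ is invertible. Right approximations are defined dually. Every module has minimal left and right $\add M$-approximations (see \cite[Section I.2]{ARS} for minimality).

Put $\Sigma_M^0X=X$, and let $\Sigma_M^{i+1}X$ be the cokernel of a chosen left $\add M$-approximation of $\Sigma^i_MX$. Dually, put $\Omega^0_MY=Y$, and let $\Omega_M^{j+1}Y$ be the kernel of a chosen right $\add M$-approximation of $\Omega_M^jY$. These approximations need not be minimal, injective or surjective.

\subsection{Relative dominant and codominant dimension}\label{sec:domdim}
Following \cite{Cr}, $M\domdim_A X$ is the supremum of the integers $k\geq0$ for which there is an exact sequence
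\[
0\to X\to M_0\to\cdots\to M_{k-1},\qquad M_i\in\add M,
\]
that remains exact under $\Hom_A(-,M)$. Such a sequence is obtained precisely by splicing $k$ successive injective left approximations. Thus $M\domdim_AX\geq k$ if and only if the approximations of $X,\Sigma_MX,\ldots,\Sigma_M^{k-1}X$ can be chosen injective. The number $M\codomdim_AY$ is defined dually, with surjective right approximations. If $\spd M\cong M$, then $M\domdim_AX=M\codomdim_A\spd X$.

\subsection{Quasi-hereditary algebras with duality}\label{sec:qh}
Let $A$ be quasi-hereditary, with simple, standard and costandard modules $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$. We recall the following from Ringel \cite{Ri}. The indecomposable modules having both a standard and a costandard filtration are indexed by the weights, and $\lambda$ is the largest weight of a composition factor of the module $T(\lambda)$ indexed by $\lambda$. A \emph{characteristic tilting module} is a module $T$ with $\add T=\add\bigoplus_\lambda T(\lambda)$. It satisfies $\Ext_A^{>0}(T,T)=0$, and there is an exact sequence $0\to A\to T_0\to\cdots\to T_r\to0$ with all $T_i\in\add T$.

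By dimension shifting, this sequence remains exact under $\Hom_A(-,T)$. Extending it by zeros gives
\begin{equation}\tag{T1}\label{T1}
T\domdim_AA=+\infty .
\end{equation}
A simple preserving duality interchanges $\Delta(\lambda)$ and $\nabla(\lambda)$, so it permutes the modules $T(\lambda)$. It also preserves composition factors, so it fixes each $T(\lambda)$. Hence
\begin{equation}\tag{T2}\label{T2}
\spd M\cong M\quad\text{for all } M\in\add T .
\end{equation}

\section{The main result}\label{sec:main}

We prove the doubling formula for every module $T$ satisfying \eqref{T1} and \eqref{T2}.

\subsection{Shifting along approximations}

\begin{Lemma}\label{lem:chase}
Let $f\colon X\to M'$ be a left and $g\colon M''\to Y$ a right $\add M$-approximation. The following are equivalent.
\begin{enumerate}[(a)]
\item $\sHom_M(\coker f,Y)=0$.
\item Every $w\colon M'\to M''$ with $gwf=0$ is a sum $w_1+w_2$ with $w_1f=0$ and $gw_2=0$.
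\item $\sHom_M(X,\ker g)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p\colon M'\to\coker f$ be the projection. Assume (a), and let $gwf=0$. Then $gw=vp$ for some $v\colon\coker f\to Y$. By (a), $v$ factors through $\add M$, so $v=gv'$ for some $v'$. Take $w_1=v'p$ and $w_2=w-w_1$.

Assume (b), and let $v\colon\coker f\to Y$. Since $M'\in\add M$, we have $vp=gw$ for some $w$, and $gwf=0$. Write $w=w_1+w_2$ as in (b). Then $w_1=v'p$ for some $v'$, and $vp=gw_1=gv'p$. Hence $v=gv'$ factors through $M''$.

Condition (b) is self-dual, so reversing all arrows shows that it is also equivalent to (c).
\end{proof}

\begin{Lemma}\label{lem:formula}
Let $M,X,Y$ be modules and let $I$ be an injective cogenerator. Whether $\sHom_M(\Sigma_M^iX,\Omega_M^jY)$ vanishes depends on $i,j$ only through $i+j$, and does not depend on the chosen approximations. Moreover, with $\inf\emptyset=+\infty$,
\begin{align*}
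M\domdim_AX&=\inf\{\,i+j : \sHom_M(\Sigma_M^iX,\Omega_M^jI)\neq0\,\},\\
M\codomdim_AY&=\inf\{\,i+j : \sHom_M(\Sigma_M^iA,\Omega_M^jY)\neq0\,\}.
\end{align*}
\end{Lemma}

\begin{proof}
By repeated use of Lemma \ref{lem:chase}, the vanishing in question is equivalent to that of $\sHom_M(\Sigma_M^{i+j}X,Y)$, and also to that of $\sHom_M(X,\Omega_M^{i+j}Y)$. The former involves no choices for $Y$, and the latter none for $X$. This proves the first assertion.

A left $\add M$-approximation of a module $Z$ is injective if and only if every map $Z\to I$ factors through it, that is, if and only if $\sHom_M(Z,I)=0$. Taking $Z=\Sigma_M^iX$ gives the first formula. The second is dual.
\end{proof}

\subsection{The doubling formula}

\begin{Theorem}\label{thm:main}
Let $A$ be a finite-dimensional algebra with a duality $\spd(-)$, and let $T$ be a module satisfying \eqref{T1} and \eqref{T2}. For every $Q\in\add T$,
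\[
Q\domdim_A A=Q\codomdim_A DA=2\cdot Q\codomdim_A T=2\cdot Q\domdim_A T .
\]
\end{Theorem}

\begin{proof}
The first equality is Lemma \ref{lem:formula} with $X=A$ and $Y=I=DA$. The last holds because $Q$ and $T$ are self-dual. It remains to compare $Q\domdim_AA$ with $Q\codomdim_AT$.

Put $C_0=A$. For $i\geq0$, let $f_i\colon C_i\to T_i$ be a minimal left $\add T$-approximation, with cokernel $C_{i+1}$. Let
\[
n=\inf\{\,i : T_i\notin\add Q\,\}.
\]
By \eqref{T2}, the map $\spd f_i\colon\spd T_i\to\spd C_i$ is a minimal right $\add T$-approximation with kernel $\spd C_{i+1}$. So \eqref{T1} and Lemma \ref{lem:formula}, with $M=T$ and $I=\spd A$, give
\begin{equation}\label{eq:vanish}
\sHom_T(C_i,\spd C_j)=0\qquad\text{for all } i,j\geq0 .
\end{equation}
For $i<n$ we have $\spd T_i\cong T_i\in\add Q$, so $f_i$ and $\spd f_i$ are also $\add Q$-approximations. When applying Lemma \ref{lem:formula} with $M=Q$, we may therefore take
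\[
\Sigma_Q^iA=C_i\quad\text{and}\quad\Omega_Q^i(\spd A)=\spd C_i\qquad\text{for } i\leq n .
\]

\smallskip
\emph{Step 1: $Q\codomdim_AT=n$.} For $i<n$, every map $C_i\to T$ factors through $T_i\in\add Q$, so $\sHom_Q(C_i,T)=0$. Suppose that $n$ is finite and $\sHom_Q(C_n,T)=0$. Then $f_n$ factors through $\add Q$. As $f_n$ is an approximation, $f_n=hf_n$ for some $h\in\End_A(T_n)$ which factors through $\add Q$. By minimality $h$ is invertible, so $T_n\in\add Q$, a contradiction. Now apply Lemma \ref{lem:formula}.

\smallskip
\emph{Step 2: $Q\domdim_AA\geq2n$.} Every integer $k$ with $0\leq k<2n$ is a sum $i+j$ with $0\leq i<n$ and $0\leq j\leq n$. By \eqref{eq:vanish}, each map $C_i\to\spd C_j$ factors through $\add T$, hence through $f_i$, whose target lies in $\add Q$. So $\sHom_Q(C_i,\spd C_j)=0$, and Lemma \ref{lem:formula} gives the bound.

\smallskip
\emph{Step 3: $Q\domdim_AA\leq2n$.} We may assume that $n$ is finite. Put $f=f_n$, and let $g\colon T_n\to\spd C_n$ be the composite of an isomorphism $T_n\cong\spd T_n$ with $\spd f$. Then $g$ is a minimal right $\add T$-approximation. By Lemma \ref{lem:formula}, it suffices to show that $gf\colon C_n\to\spd C_n$ does not factor through $\add Q$.

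Suppose that it does. As $f$ and $g$ are approximations, $gf=ghf$ for some $h\in\End_A(T_n)$ which factors through $\add Q$. Thus $g(1-h)f=0$. We have $\sHom_T(\coker f,\spd C_n)=0$ by \eqref{eq:vanish}, so Lemma \ref{lem:chase} with $M=T$ gives
\[
1-h=w_1+w_2,\qquad w_1f=0,\quad gw_2=0 .
\]
The set $\{w: wf=0\}$ is a left ideal of $\End_A(T_n)$, and $1-w$ is invertible for each $w$ in it, since $f$ is minimal. So it lies in the Jacobson radical. Dually, so does the right ideal $\{w:gw=0\}$. Hence $h=1-w_1-w_2$ is invertible and $T_n\in\add Q$, a contradiction.
\end{proof}

By Subsection \ref{sec:qh}, Theorem \ref{thm:1} is a special case of Theorem \ref{thm:main}.

\begin{Remark}
Condition \eqref{T1} holds for every tilting module of finite projective dimension, by the argument in Subsection \ref{sec:qh}, and for every Wakamatsu tilting module, by definition. So the formula holds for all such modules whose summands are self-dual.
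\end{Remark}

\section{The relative dominant dimension of $S_{K,q}(2,d)$ with respect to $V^{\otimes d}$}\label{sec:schur}

We prove Theorem \ref{thm:2} by writing down a tilting coresolution of the regular module. It is built from the bar complex of the quantum exterior algebra; for $q=1$ such complexes are classical (see \cite{To}). Sroka \cite{Sr} uses a closely related complex for Temperley--Lieb algebras, and the splitting in Lemma \ref{lem:EJ} parallels his treatment of cup modules.

\subsection{Input from $q$-Schur algebras}\label{sec:input}
Let $V$ have basis $e_1,e_2$, and let $U$ act on the right of $V\otimes V$ by
\[
(e_i\otimes e_i)U=0,\qquad (e_1\otimes e_2)U=e_2\otimes e_1-u\,e_1\otimes e_2=-u\,(e_2\otimes e_1)U .
\]
It has rank one, and its kernel is spanned by $e_1\otimes e_1$, $e_2\otimes e_2$ and $e_1\otimes e_2+u\,e_2\otimes e_1$. Put $Q=V^{\otimes d}$. For $1\leq j<d$, let $U_j$ be $U$ acting in positions $j,j+1$. A direct check gives $U_jU_{j\pm1}U_j=U_j$. The standard generators of the Iwahori--Hecke algebra $H$ act on $Q$ as $U_j+u$, and $S=\End_H(Q)$. The case $u=1$ is the classical Schur algebra. Each $N_j=\ker U_j$ is an $S$-submodule of $Q$.

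We use two standard facts.
\begin{enumerate}[(S1)]
\item The algebra $S$ is quasi-hereditary with a simple preserving duality. Its weights are the partitions of $d$ with at most two parts, ordered by dominance. We have $\add Q=\add T$ unless $1+q=0$ and $d=2s$ is even. In that case, the indecomposable summands of $Q$ are the $T(\lambda)$ with $\lambda\neq(s,s)$. See \cite[Chapter 4]{Do}, and \cite[4.2]{Er} for $q=1$.
\item As an $H$-module, $Q$ is the direct sum of its weight spaces $M_a$, $0\leq a\leq d$. The module $M_a$ is induced from the one-dimensional module of the parabolic subalgebra of type $(a,d-a)$ on which the generators act as $u$. See \cite{DJ}.
\end{enumerate}
By (S2) and Frobenius reciprocity, there are isomorphisms of left $S$-modules
\begin{equation}\label{eq:regular}
S\cong\bigoplus_{a=0}^d\Hom_H(M_a,Q)\cong\bigoplus_{a=0}^d\ \bigcap_{j\neq a}N_j .
\end{equation}

\subsection{A tilting coresolution of the regular module}
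Assume that $d=2s$. For $J\subseteq\{1,\ldots,d-1\}$, put $E_J=Q/\sum_{j\in J}N_j$.

\begin{Lemma}\label{lem:EJ}
If $J$ contains two consecutive integers, then $E_J=0$. Otherwise $|J|\leq s$, and we have $E_J\in\add Q$ for $|J|<s$ and $E_J\cong T(s,s)$ for $|J|=s$.
\end{Lemma}

\begin{proof}
Let $j\in J$. In $E_J$, a basis tensor with equal entries in positions $j,j+1$ is zero, and interchanging distinct entries in these positions multiplies it by a unit. Among three entries two are equal, so $E_J=0$ if also $j+1\in J$.

Otherwise the pairs $\{j,j+1\}$ with $j\in J$ are disjoint. The operator $U_J=\prod_{j\in J}U_j$ is then a tensor product of copies of $U$ and identity maps. Its kernel is $\sum_{j\in J}N_j$, so $E_J\cong QU_J$. If $|J|=s$, this module is one-dimensional of weight $(s,s)$. This weight is minimal, so $E_J\cong L(s,s)=T(s,s)$.

If $0<|J|<s$, some position outside all the pairs is adjacent to a pair $\{j,j+1\}$. So there is $k\in\{j-1,j+1\}$ such that $U_j$ and $U_k$ both commute with $U_{J\setminus\{j\}}$. They therefore preserve $W=QU_{J\setminus\{j\}}$. The operator $e=U_kU_j$ is an idempotent $S$-endomorphism of $W$, and
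\[
WU_j=WU_jU_kU_j\subseteq We\subseteq WU_j .
\]
Hence $QU_J=We$ is a direct summand of $W$. Induction on $|J|$, starting from $E_\emptyset=Q$, completes the proof.
\end{proof}

\begin{Prop}\label{prop:cores}
There is an exact sequence $0\to S\to X^0\to\cdots\to X^s\to0$ in which $X^i\in\add Q$ for $i<s$, and $X^s$ is a non-zero direct sum of copies of $T(s,s)$.
\end{Prop}

\begin{proof}
For $I\subseteq\{1,\ldots,d-1\}$, let $E(I)$ be the complex of $S$-modules whose term in degree $i$ is the direct sum of the $E_J$ with $J\subseteq I$ and $|J|=i$. The components of its differential are the projections $E_J\to E_{J\cup\{j\}}$ for $j\in I\setminus J$, with sign $(-1)^{|\{k\in J\,:\,k<j\}|}$. Then $H^0(E(I))=\bigcap_{j\in I}N_j$.

Let $B_m$ be the complex of vector spaces defined in the same way from $V^{\otimes m}$ and the full set $\{1,\ldots,m-1\}$. We claim that $H^{>0}(B_m)=0$ and $\dim H^0(B_m)=m+1$. This is clear for $B_0=K$ and $B_1=V$. For $m\geq2$, the summands with $m-1\in J$ form a subcomplex. Those with also $m-2\in J$ vanish, as in Lemma \ref{lem:EJ}, so this subcomplex is $B_{m-2}$ with degrees raised by one. The quotient is $B_{m-1}\otimes V$. By induction and the long exact sequence, $H^{>1}(B_m)=0$ and
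\[
\dim H^0(B_m)-\dim H^1(B_m)=2m-(m-1)=m+1 .
\]
By the description of $\ker U$, an element of $H^0(B_m)$ is determined by its coefficients at the $m+1$ tensors $e_1^{\otimes a}\otimes e_2^{\otimes(m-a)}$. So $\dim H^0(B_m)\leq m+1$, and the claim follows.

For $0\leq a\leq d$, put $I_a=\{1,\ldots,d-1\}\setminus\{a\}$. As a complex of vector spaces, $E(I_a)\cong B_a\otimes B_{d-a}$, so its cohomology is concentrated in degree zero. By \eqref{eq:regular}, $X=\bigoplus_aE(I_a)$ is a coresolution of $S$. Its terms have the stated form by Lemma \ref{lem:EJ}, and $X^s\neq0$ because $\{1,3,\ldots,d-1\}\subseteq I_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
By Theorem \ref{thm:1} and (S1), it suffices to compute $Q\codomdim_ST$. If $\add Q=\add T$, it is infinite. So let $1+q=0$ and $d=2s$, and take the sequence of Proposition \ref{prop:cores}. Put $C_0=S$ and $C_{i+1}=X^i/C_i$, so that $C_s=X^s$.

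All $X^i$ lie in $\add T$, so descending induction gives $\Ext_S^{>0}(C_i,T)=0$. Hence each inclusion $C_i\to X^i$ is a left $\add T$-approximation. For $i<s$ its target lies in $\add Q$, so $\sHom_Q(C_i,T)=0$, and we may take $\Sigma_Q^iS=C_i$ for all $i\leq s$. Finally, $\sHom_Q(C_s,T)\neq0$, because $T(s,s)$ is a summand of both $C_s$ and $T$ and does not lie in $\add Q$. By Lemma \ref{lem:formula}, $Q\codomdim_ST=s$.
\end{proof}

\end{document}
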